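\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\RH}{\mathsf{RH}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\lh}{\widehat{\lambda}}

\title{Product cycles and the Gorenstein property for compact type moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

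\begin{document}
\begin{abstract}
We give a short proof, without computer calculations, of the theorem of Canning, Larson, and Schmitt that the Gorenstein property fails for the tautological ring of $\M_{g,n}^{\ct}$ whenever $g\geq 2$ and $2g+n\geq 12$. We write down a class in the kernel of the pairing and show that it is nonzero by evaluating one intersection number. The argument includes Petersen's genus $2$ case. It also shows that $[\A_1\times\A_{g-1}]$ is not tautological on $\A_g$ for $g=6$ and all $g\geq 8$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The tautological ring}
Let $\M_{g,n}^{\ct}\subset\Mb_{g,n}$ be the moduli space of complex stable curves of compact type. All Chow and cohomology groups have rational coefficients. The \emph{tautological ring} $\R^*(\M_{g,n}^{\ct})$ is the span in the Chow ring of the boundary strata decorated by $\psi$ and $\kappa$ classes, and $\RH^*(\M_{g,n}^{\ct})$ is its image in cohomology.

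Write $\lambda_i$ for the Chern classes of the Hodge bundle $\EE_g$. Since $\lambda_g$ annihilates cycles supported outside $\M_{g,n}^{\ct}$, there are pairings
\begin{equation}\label{pairing}
\R^i(\M_{g,n}^{\ct})\times\R^{2g-3+n-i}(\M_{g,n}^{\ct})\to\qq,\qquad(\alpha,\beta)\mapsto\int_{\Mb_{g,n}}\lambda_g\,\overline\alpha\,\overline\beta,
\end{equation}
where a bar denotes any extension to $\Mb_{g,n}$. They descend to $\RH^*(\M_{g,n}^{\ct})$. Either ring is called \emph{Gorenstein} if its pairings are perfect for all $i$.

\subsection{The Gorenstein property}
Both rings are Gorenstein in genus $0$ and $1$ \cite{Keel,Tavakol}. Our purpose is to give a simple proof of the following theorem, due to Petersen \cite{Petersen} for $g=2$ and to Canning, Larson, and Schmitt \cite{CLS} in general.

\begin{thm}\label{main}
Let $g\geq 2$ and $2g+n\geq 12$. Then neither $\R^*(\M_{g,n}^{\ct})$ nor $\RH^*(\M_{g,n}^{\ct})$ is Gorenstein.
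\end{thm}

The proof in \cite{CLS} compares dimensions of tautological groups for each of the five pairs with $2g+n=12$. In genus $2$ it quotes Petersen, who uses the decomposition theorem and the cohomology of local systems on $\A_2$. The other four pairs require large computer calculations with the $3$-spin relations, together with the fact that several spaces $\Mb_{g,n}$ have only tautological cohomology. Genus $3$ and $4$ also require point counts over finite fields.

We use none of these ingredients, and we treat the five pairs by one construction. We exhibit a class $\alpha$ annihilated by $\lambda_g$ and a class $D$ that vanishes on the complement of $\M_{g,n}^{\ct}$, and we compute $\int D\alpha\neq0$ by hand. Both classes are built from the locus of curves whose Jacobian has a one-dimensional factor. The key step is a single identity among theta classes, Proposition \ref{key}.

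Testing against such a \emph{detector} $D$ is a known method. It was recently applied, with detectors found by computer, to $\M_{25}$ by Pixton \cite{Pixton} and to $\Mb_{2,14}$ in \cite{CKPPPS}. What is new here is a closed formula for a detector in compact type, and its evaluation.

\subsection{Product loci and the kernel of the pairing}
Let $\A_g$ be the moduli space of principally polarized abelian varieties and $\Tor:\M_g^{\ct}\to\A_g$ the Torelli map. With $B_{2g}$ the Bernoulli number, set
\[
c_g=\frac{g}{6|B_{2g}|},\qquad \Delta_g=[\A_1\times\A_{g-1}]-c_g\lambda_{g-1}.
\]
Thus $c_1,\dots,c_7$ are $1,10,21,20,11,\frac{2730}{691},1$. Canning, Oprea, and Pandharipande \cite{COP} proved that $\Tor^*\Delta_g$ is tautological and, by an argument of Pixton, that it lies in the kernel of \eqref{pairing}. Pointed analogues were introduced in \cite{ten}, and our classes $\alpha$ are modeled on these constructions. In both papers, nonvanishing is deduced from the computations of \cite{CLS}. Our detector works in every genus, and it confirms an expectation stated in \cite[Section 1.4]{CLS}.

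\begin{thm}\label{delta}
The class $\Tor^*\Delta_g$ is nonzero in cohomology for $g=6$ and for all $g\geq8$.
\end{thm}

By \cite[Proposition 2]{COP}, $[\A_1\times\A_{g-1}]$ can be tautological only if $\Delta_g=0$, so it is not tautological in these genera. This consequence was known for $g=6$ \cite{COP}, and for $g=12$ and even $g\geq16$ \cite{Iribar}.

\subsection*{Plan of the paper}
Section \ref{detectors} reduces Theorem \ref{main} to the smallest $n$ in each genus. Section \ref{theta} proves the identity among theta classes. In Section \ref{products}, we define the product cycles and compute their intersections. In Section \ref{minimal}, we write down $\alpha$ and $D$ and finish the proofs.

\section{Invisible classes and detectors}\label{detectors}
Fix $g\geq2$ and put $h=g-1$. Let
\[
\xi:\Mb_{h,n+2}\to\Mb_{g,n}
\]
glue the last two markings $p,q$, and let $\delta=\frac12\xi_*1$. Let $\M'\subset\Mb_{g,n}$ be the open locus where the dual graph has at most one cycle, so that $\xi^{-1}(\M')=\M_{h,n+2}^{\ct}$. The class $\lambda_h$ annihilates cycles supported outside $\M'$, because the Hodge bundle has a trivial quotient of rank $2$ on $\Mb_{g-2,n+4}$.

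The following is a slight strengthening of a notion from \cite{CLS}.

\begin{definition}
A class $\alpha\in\R^*(\M_{g,n}^{\ct})$ is \emph{invisible} if it is nonzero in cohomology and $\lambda_g\overline\alpha=0$ in $\HH^*(\Mb_{g,n})$.
\end{definition}

An invisible class is a nonzero element of the kernel of \eqref{pairing}, both in Chow and in cohomology.

\begin{lem}\label{detect}
Let $\alpha,D\in\HH^*(\Mb_{g,n})$. If $\xi^*D=0$ and $\int D\alpha\neq0$, then $\alpha$ has nonzero restriction to $\M_{g,n}^{\ct}$.
\end{lem}
\begin{proof}
The kernel of restriction is the image of $\xi_*$ \cite[Corollaire 8.2.8]{Deligne}, and $\int D\,\xi_*\gamma=\int\gamma\,\xi^*D=0$ for every $\gamma$.
\end{proof}

\begin{prop}\label{base}
For $g\geq2$ and $n=\max(0,12-2g)$, there is an invisible class on $\M_{g,n}^{\ct}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{base}]
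As in \cite{CLS}, we pull back along the map $\pi$ forgetting a marking. If $\alpha$ is invisible, then so is $\pi^*\alpha$, since $\lambda_g\pi^*\overline\alpha=\pi^*(\lambda_g\overline\alpha)$ and $\pi_*(\psi_{n+1}\pi^*\alpha)=(2g-2+n)\alpha$.
\end{proof}

From now on, $n=2s$ is even.

\section{Theta classes on the irreducible boundary}\label{theta}
\subsection{Notation}
Let $\theta$ be the symmetric theta class on the universal abelian variety $\X_h\to\A_h$, trivialized along the zero section. Put
\[
U=\frac{\theta^{h-1}}{(h-1)!},\qquad O=\frac{\theta^h}{h!}.
\]
Then $O$ is the Chow class of the zero section \cite{DM,GZ}, and so $\theta^{h+1}=0$.

For $\qq$-line bundles $x,y$ of relative degree $0$ on a universal stable curve $f$, define
\[
\eta(x,y)=-f_*\big(c_1(x)c_1(y)\big)-\sum_B x_By_B\,\delta_B .
\]
The sum is over the separating boundary divisors $\delta_B$, and $x_B,y_B$ are the degrees on one side of the node. In compact type, $x$ defines an Abel--Jacobi section of the Jacobian. Hain's formula says that $\frac12\eta(x,x)$ is the pullback of the theta class along this section; see \cite{Hain} and \cite[Section 0.7]{BHPSS}. Equivalently, $\eta(x,y)$ is the pullback of the Poincar\'e class.

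On $\Mb_{g,n}$ we take $x_i=p_i-\frac1{2h}\omega_f$, where $p_1,\dots,p_n$ are the markings, and we write $\eta_{ij}=\eta(x_i,x_j)$. On $\Mb_{h,n+2}$ we have the pullbacks of the $x_i$ to the partial normalization, and also $x_0=p-q$. There we set
\begin{equation}\label{ab}
\theta=\tfrac12\eta(x_0,x_0),\qquad y_i=\eta(x_0,x_i),\qquad b_{ij}=\eta(x_i,x_j),\qquad a_{ij}=\xi^*\eta_{ij}-b_{ij}.
\end{equation}
For the rest of this section, $B$ runs only over the divisors separating $p$ from $q$, and $m_i=m_i(B)$ is the degree of $x_i$ on the side of $p$. The definition of $\eta$ gives
\begin{equation}\label{sums}
2\theta=\psi_p+\psi_q-\sum_B\delta_B,\qquad y_i=-\sum_Bm_i\delta_B,\qquad a_{ij}=\sum_Bm_im_j\delta_B .
\end{equation}
On $\M_{h,n+2}^{\ct}$ we have $\eta(x,x)^{h+1}=0$ for all $x=x_0+\sum r_ix_i$. The coefficients of degree at most $2$ in the $r_i$ give the last three of the relations
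\begin{equation}\label{relations}
U\theta=hO,\qquad O\theta=0,\qquad Oy_i=0,\qquad Uy_iy_j=-Ob_{ij}.
\end{equation}

\subsection{The identity}
Regard $a_{ij}=a_{ji}$ and $b_{ij}=b_{ji}$, for $i\neq j$, as variables. A \emph{matching polynomial} is a linear combination of monomials in which each index $1,\dots,n$ occurs exactly once. On $\Mb_{h,n+2}$, we evaluate it by \eqref{ab}. Let
\[
\Phi=b_{12}b_{34}\cdots b_{n-1,n},
\]
and let $\bar\imath$ be the partner of $i$ in $\Phi$. Define
\[
\Psi=\sum_{i<j}a_{ij}\Phi_{ij},\qquad\text{where}\qquad
\Phi_{ij}=\begin{cases}-2h\,\Phi/b_{ij}&\text{if }j=\bar\imath,\\ b_{\bar\imath\bar\jmath}\,\Phi/(b_{i\bar\imath}b_{j\bar\jmath})&\text{otherwise.}\end{cases}
\]
Finally, put
\[
F=n\Phi+\Psi,\qquad G=(n+2h)\Phi+\Psi.
\]
For $n=0$, we have $\Phi=1$ and $\Psi=0$.

\begin{prop}\label{key}
In the Chow rings of $\M_{h,n+2}^{\ct}$ and $\M'$, respectively,
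\[
\xi^*\xi_*(U\Phi)=-2\,OG\qquad\text{and}\qquad\xi_*(OF)=0.
\]
\end{prop}

The substitution in the proof is the shift that glues the boundary of the universal semiabelian variety; compare \cite{GZ} and \cite[Section 7.3]{BFIM}.

\begin{proof}
The fiber product of $\xi$ with itself over $\M'$ parametrizes curves with two oriented nonseparating nodes. When the nodes coincide, we get two copies of $\M_{h,n+2}^{\ct}$, with excess class $-\psi_p-\psi_q$. When they differ, we get two copies of each divisor $B$, with no excess. In particular, $\xi^*\delta=-2\theta$.

A curve in $B$ consists of $C_1\ni p$ and $C_2\ni q$, joined at points $p'\in C_1$ and $q'\in C_2$. In the product of their Jacobians,
\[
x_0=(p-p',\,q'-q),\qquad x_i=(x_i|_{C_1}-m_ip',\ x_i|_{C_2}+m_iq').
\]
The second projection of the fiber product exchanges the roles of $(p,q)$ and $(p',q')$. It therefore replaces $x_0$ by $\pm x_0$ and $x_i$ by $x_i-m_ix_0$. Let $\Phi^B$ be the result of substituting
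\[
b_{ij}\mapsto b_{ij}-m_iy_j-m_jy_i+2m_im_j\theta
\]
in $\Phi$. The excess intersection formula and \eqref{sums} give
\[
\tfrac12\xi^*\xi_*(U\Phi)=-(\psi_p+\psi_q)U\Phi+\sum_B\delta_BU\Phi^B=-2hO\Phi+\sum_B\delta_BU(\Phi^B-\Phi).
\]
By \eqref{relations}, $U$ annihilates the terms of $\Phi^B$ of degree at least $3$ in the $m_i$, and
\[
U(\Phi^B-\Phi)=-\sum_im_i\,Uy_{\bar\imath}\,\frac{\Phi}{b_{i\bar\imath}}-\sum_{i<j}m_im_j\,O\Phi_{ij}.
\]
Multiply by $\delta_B$ and sum over $B$. By \eqref{sums} and \eqref{relations}, the result is
\[
\sum_iUy_iy_{\bar\imath}\,\frac{\Phi}{b_{i\bar\imath}}-O\Psi=-O(n\Phi+\Psi).
\]
This proves the first identity. Now apply $\xi_*$ to it. The left side becomes $2\delta\,\xi_*(U\Phi)=-4h\,\xi_*(O\Phi)$. Since $G=F+2h\Phi$, the second identity follows.
\end{proof}

\section{Product cycles}\label{products}
\subsection{Rank one degenerations}
Let $\A_g'$ be Mumford's partial compactification of $\A_g$ by semiabelian varieties of torus rank $1$. We use three facts from the literature.

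\begin{enumerate}
\item[(a)] The stack $\A_g'$ is smooth. Its boundary $\partial$ is a smooth divisor with an \'etale double cover $j:\X_h\to\partial$, and $j^*\partial=-2\theta$. The Torelli map extends to a proper map $t:\M'\to\A_g'$ with $t^*\partial=\delta$ and $t\xi=ju$, where $u:\M_{h,n+2}^{\ct}\to\X_h$ is given by $p-q$. See \cite[Section 1]{Mumford} and \cite[Chapter IV]{FC}.
\item[(b)] On $\A_g'$, the class $\lambda_g$ is $|B_{2g}|/2g$ times the class $\frac12j_*O$ of the locus of split extensions \cite[Theorem 1.1]{EvdG}. That is, $j_*O=24c_g\lambda_g$. In particular, $\lambda_g=0$ on $\A_g$.
\item[(c)] The class $\lambda_h$ vanishes on the boundary of a smooth toroidal compactification $\overline{\A}_h$ \cite[Theorem 3]{CMOP}. By \cite[Proposition 8.2.7]{Deligne}, it therefore lifts to a compactly supported class $\lh\in\HH^{2h}_c(\A_h)$. We fix such a lift.
\end{enumerate}

On a stack proper over $\A_h$, cap product with $\lh$ turns a cycle into an ordinary homology class, which can be pushed forward along any map. In a compactification to which the abelian scheme extends as a semiabelian scheme, this class becomes $\lambda_h$ times the closure of the cycle. Indeed, after an alteration the closure maps to $\overline\A_h$, and semiabelian extensions are unique.

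Let $\cP\subset\A_1'\times\A_h'$ be the open locus where at most one factor degenerates, and let $\iota:\cP\to\A_g'$ be the product map, which is finite. Put
\[
\cP_0=\A_1'\times\A_h\subset\cP,\qquad\cQ=\A_1'\times\A_1\times\A_{h-1}.
\]
Both are proper over $\A_h$. Let $\ell$ be the class $\lambda_1$ of the first factor $\A_1'=\Mb_{1,1}$. On $\cP_0$ we have $\ell^2=0$, $\iota^*\partial=12\ell$, and $\iota^*\lambda_h=\ell\lambda_{h-1}$. We map $\A_h$ and $\A_1\times\A_{h-1}$ to $\X_h$ through the zero section. Refined Gysin maps and their compatibilities are as in \cite[Chapters 6 and 19]{Fulton}.

\begin{lem}\label{excess}
We have $j^![\cP]=[\A_h]+[\A_1\times\X_{h-1}]$. The fiber product $\cP_0\times_{\A_g'}\cP$ is $\cP_0\sqcup\cQ$, and on it
\[
\iota^![\cP]=(-1)^h\ell\lambda_{h-1}\cap[\cP_0]-\ell\cap[\cQ].
\]
\end{lem}
\begin{proof}
Local coordinates on $\A_g'$ are the entries $\tau_{kl}$ of the period matrix, with a diagonal entry tending to infinity replaced by its exponential. A branch of $\iota$ has equations $\tau_{kl}=0$ for a fixed $k$ and all $l\neq k$. So $\iota$ is unramified and transverse to $\partial$, which gives the first formula. Its normal bundle is the summand $\EE_1^\vee\otimes\EE_h^\vee$ of the logarithmic tangent bundle $\operatorname{Sym}^2\EE_g^\vee$. On $\cP_0$, this summand has top Chern class $(-1)^h\ell\lambda_{h-1}$.

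The decomposition into indecomposable polarized factors is unique. Hence two one-dimensional factors are either equal or part of a common decomposition, and these cases give $\cP_0$ and $\cQ$. In the second case, the two branches share exactly one equation. The excess bundle is thus the dual of the tensor product of the two Hodge line bundles, and it has class $-\ell$.
\end{proof}

\subsection{The classes $Z$ and $T$}
For a stack $\cY$ over $\A_g'$, write $\M_\cY=\M'\times_{\A_g'}\cY$. It carries the cycle $t^![\cY]$. We now define classes $a_{ij}$ and $b_{ij}$ on $\M_\cP$, where the generalized Jacobian splits as $E\times A$ with $\dim E=1$.

Wherever one of the two factors is an abelian scheme, $x_i$ has a projection to that factor. Namely, the Deligne pairing with $x_i$ gives a point of its dual, which we identify with the factor by the polarization. In compact type this is the projection of the Abel--Jacobi section, and it is unchanged by normalizing a node. Where $E$ is abelian, let $a_{ij}$ be the pullback of its Poincar\'e class by the projections of $x_i$ and $x_j$. Where $A$ is abelian, define $b_{ij}$ likewise. On the overlap,
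\[
a_{ij}+b_{ij}=\eta_{ij}
\]
as $\qq$-line bundles, and we use this equation to extend both to all of $\M_\cP$. On $u^{-1}(\A_h)$, where $E=\mathbb{G}_m$, they agree with \eqref{ab}.

For a matching polynomial $W$, define two classes on $\Mb_{g,n}$:
\begin{itemize}
\item $Z(W)$ is any Chow class extending the pushforward of $W\cap t^![\cP]$ to $\M'$;
\item $T(W)$ is the pushforward of the homology class $\lh\,W\cap t^![\cP_0]$.
\end{itemize}
The first has codimension $h+s$, and the second has complex dimension $h+s$. We identify homology and cohomology on $\Mb_{g,n}$.

For $n=0$, the next lemma and the local equations in its proof are due to \cite{COP}.

\begin{lem}\label{taut}
The restriction of $Z(W)$ to $\M_{g,n}^{\ct}$ is tautological.
\end{lem}
\begin{proof}
Let $Y$ be the part of $\M_\cP$ over $\M=\M_{g,n}^{\ct}$. A point of $Y$ is a curve with a chosen genus $1$ component, the root. On its versal deformation, choose a symplectic basis of $H_1$ adapted to the components. Let $\omega$ be the relative differential with $A$-period $1$ on the root and all other $A$-periods $0$. Then $Y$ is cut out by the $B$-periods of $\omega$ on the other components.

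For a component $v$, let $z_v$ be the product of the smoothing parameters of the nodes between $v$ and the root. Since $\omega$ vanishes beyond any node that is not smoothed, we have $\omega=z_v\omega_v$ along $v$. At a node $xy=z$ leading away from the root, from $w$ to $v$, we can likewise write
\[
\omega=z_w\,\phi\,dx=-z_v\,\phi\,dy/y^2
\]
with $\phi$ holomorphic. So on the central fiber, $\omega_v$ has a double pole at this node, and no other pole, provided $\omega_w$ is nonzero there. The differential on the root has no zeros, and neither does a differential on $\mathbb{P}^1$ with a single double pole. Hence $\omega_v$ has a single double pole whenever $v$ is the first component of positive genus on a path leaving the root. Such a differential is not exact, so one of its $B$-periods is nonzero. The ideal of $Y$ is therefore generated by these squarefree monomials $z_v$, and $Y$ is reduced.

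Now pass to the finite \'etale cover $\widetilde\M\to\M$ given by level $3$ structures on the Jacobian. A node is determined by the splitting that it induces on the $3$-torsion and on the markings. The boundary thus has simple normal crossings, and it defines a smooth map $\widetilde\M\to[\mathbb{A}^r/\mathbb{G}_m^r]$. The preimage of $Y$ is a disjoint union of closed substacks $Y_H\subset\widetilde\M$, indexed by the $3$-torsion $H$ of the root. Each $Y_H$ is reduced, and whether a point lies on it depends only on the boundary divisors through that point. So $Y_H$ is the pullback of a union of coordinate subspaces. The equivariant Chow group of such a union is generated by its components, and Segre classes commute with flat pullback. Hence $s(Y_H,\widetilde\M)$ is a combination of strata contained in $Y_H$, multiplied by polynomials in the boundary divisors.

Over $\M$, the cycle $t^![\cP]$ is a graded piece of $c(\EE_h^\vee)\cap s(Y,\M)$. It is therefore a sum of tautological classes on strata with a chosen genus $1$ vertex. On such a stratum, $a_{ij}$ is tautological by Hain's formula at that vertex, and so is $b_{ij}=\eta_{ij}-a_{ij}$.
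\end{proof}

Let $\cB$ be $\A_h$ or $\A_1\times\A_{h-1}$, so that $\A_1'\times\cB$ is $\cP_0$ or $\cQ$. Since $t\xi=ju$, and since $\xi_*\xi^!$ is multiplication by $2\delta=24\ell$, we have
\begin{equation}\label{cusp}
\xi^!\,t^![\A_1'\times\cB]=u^![\cB],\qquad \xi_*u^![\cB]=24\,\ell\cap t^![\A_1'\times\cB].
\end{equation}

\begin{lem}\label{restrict}
In cohomology,
\[
\xi^*T(W)=\lambda_hOW\qquad\text{and}\qquad24\,\lambda_gZ(W)=\lambda_h\,\xi_*(OW).
\]
For $n=0$, we have $\lambda_gZ(1)=c_g\lambda_g\lambda_h$.
\end{lem}
\begin{proof}
The cycle $u^![\A_h]$ pushes forward to $O$ on $\M_{h,n+2}^{\ct}$, so the first formula follows from \eqref{cusp}.

Only the compact type part of $Z(W)$ contributes to $\lambda_gZ(W)$, so there we may replace $\cP$ by $\cP_0$. On the closure of a cycle in $\M_{\cP_0}$, the Hodge bundle splits after an alteration, and $\lambda_g=\ell\,c_h(\EE_h)$. Thus $\lambda_gZ(W)$ is the pushforward of $\ell\,\lh\,W\cap t^![\cP_0]$, and the second formula also follows from \eqref{cusp}.

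Finally, $j_*O=2\partial(-\partial/2)^h/h!$ pulls back to $2\delta(-\delta/2)^h/h!=\xi_*O$ on $\M'$. So $\xi_*O=24c_g\lambda_g$ on $\M'$ by (b), which gives the last formula.
\end{proof}

The last formula recovers the result of \cite{COP} that $\Tor^*\Delta_g$ lies in the kernel of \eqref{pairing}.

\subsection{Intersection numbers}
Put $d=-2h$ and $e=d+2$. We define two symmetric bilinear forms on matching polynomials. A monomial is a perfect matching with edges labeled $a$ or $b$. Superimposing two monomials gives a union of even cycles, and each form is the product of the following weights of these cycles.
\begin{itemize}
\item For $\langle\ ,\ \rangle$, the weight is $d$ if all edges of the cycle are labeled $b$, and $-2$ if all are labeled $a$.
\item For $\langle\ ,\ \rangle'$, the weight is $e$ if all edges of the cycle are labeled $b$, and $-2$ if the labels alternate.
\end{itemize}
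All other cycles have weight $0$. Let $\varepsilon=1$ if $g=2$, and $\varepsilon=0$ otherwise.

\begin{prop}\label{numbers}
There is a constant $I>0$, depending only on $g$, such that for all matching polynomials $V$ and $W$,
\begin{align*}
\int T(V)\,Z(W)&=I\big((-1)^h\langle V,W\rangle-c_h\langle V,W\rangle'\big),\\
\int\xi_*(\lambda_hUV)\,Z(W)&=24I\big(\varepsilon\langle V,W\rangle+c_h\langle V,W\rangle'\big).
\end{align*}
For $n=0$, we also have $\int T(1)\lambda_h=I$.
\end{prop}
\begin{proof}
On $\M_\cQ$, the generalized Jacobian splits as $E\times E'\times A''$. There we evaluate $V$ using the one-dimensional factor $E$, and we write $W'$ for $W$ evaluated using $E'$. Set
\[
J=\deg\big(\lh\,\ell\lambda_{h-1}VW\cap t^![\cP_0]\big),\qquad J'=\deg\big(\lh\,\ell\,VW'\cap t^![\cQ]\big).
\]
The first integral is the degree of $\lh\,VW\cap t^!\iota^![\cP]$, which is $(-1)^hJ-J'$ by Lemma \ref{excess}. The second is the degree of $\lh\,UVW\cap u^!j^![\cP]$. The class $U$ restricts to $\varepsilon$ on $\A_h$, and to the class of the zero section on $\A_1\times\X_{h-1}$. Therefore
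\[
U\cap j^![\cP]=\varepsilon[\A_h]+[\A_1\times\A_{h-1}],
\]
and the second integral is $24(\varepsilon J+J')$ by \eqref{cusp}. The third integral is $J$ for $V=W=1$. It remains to show that $J=I\langle V,W\rangle$ and $J'=c_hI\langle V,W\rangle'$.

First let $n=0$ and $V=W=1$, and define $I=J$. By \eqref{cusp},
\[
24I=\int_{\Mb_{h,2}}\lambda_h\lambda_{h-1}O,\qquad24J'=\int_{\Mb_{h,2}}\lambda_h\,\overline{\Tor^*[\A_1\times\A_{h-1}]}\,O.
\]
Thus $J'=c_hI$, by the last formula of Lemma \ref{restrict} in genus $h$, or trivially if $h=1$. On $\Mb_{h,2}$, the class $\lambda_h\lambda_{h-1}$ annihilates the divisors $\delta_B$ in \eqref{sums}, so we may replace $\theta$ by $\frac12(\psi_p+\psi_q)$. Then $I>0$ by the $\lambda_h\lambda_{h-1}$ formula \cite{GP,LX}:
\[
\int_{\Mb_{h,2}}\lambda_h\lambda_{h-1}\psi_p^k\psi_q^{h-k}=\frac{|B_{2h}|}{4^h\,h\,(2k-1)!!\,(2h-2k-1)!!}>0.
\]

For general $n$, represent $\ell$ by a multiple of a point of $\A_1$. The cycles $\ell\cap t^![\cP_0]$ and $\ell\cap t^![\cQ]$ are then flat pullbacks of the corresponding cycles for $n=0$. So it suffices to integrate $VW$ and $VW'$ over the fiber $X$ of $\M_{g,n}^{\ct}\to\M_g^{\ct}$ at a curve $C$. For $v_i,w_i\in\HH^1(\operatorname{Jac}C)=\HH^1(C)$, we have
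\[
\int_X\prod_ix_i^*(v_iw_i)=\prod_i\int_Cv_iw_i.
\]
This holds for smooth $C$ because $X\to C^n$ is birational, and in general by specialization. Up to a common sign, the Poincar\'e class of a factor of $\operatorname{Jac}C$ is the tensor in $\HH^1(C)^{\otimes2}$ that represents the projector onto $\HH^1$ of that factor. Each even cycle therefore contributes minus the trace of the composite of its projectors. This is $-2$ times the dimension of the factor common to all its edges, which is exactly the weight defined above.
\end{proof}

\section{The minimal cases}\label{minimal}
The detector is
\[
D=T(G)+\tfrac12\,\xi_*(\lambda_hU\Phi).
\]
By Lemma \ref{restrict} and Proposition \ref{key}, $\xi^*D=\lambda_hOG-\lambda_hOG=0$. The class to be detected is
\[
\alpha=\begin{cases}Z(F)&\text{if }n>0,\\ Z(1)-c_g\lambda_h&\text{if }n=0.\end{cases}
\]
The same two results give $\lambda_g\alpha=0$, and $\alpha$ is tautological on $\M_{g,n}^{\ct}$ by Lemma \ref{taut}. By Lemma \ref{detect}, it restricts to an invisible class as soon as $\int D\alpha\neq0$. Proposition \ref{numbers} gives
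\begin{equation}\label{master}
\frac1I\int D\,Z(W)=(-1)^h\langle G,W\rangle+12\varepsilon\langle\Phi,W\rangle-c_h\langle G-12\Phi,W\rangle'.
\end{equation}

\subsection{Genus 2, 3, 4, and 5}
Each monomial of $\Psi$ has exactly one edge labeled $a$. In a nonzero term of any of the following pairings, that edge must lie on a cycle of length $2$. We find
\begin{align*}
\langle\Phi,\Phi\rangle&=d^s,&\langle\Phi,\Psi\rangle&=0,&\langle\Psi,\Psi\rangle&=-2s(d^2+2s-2)d^{s-1},\\
\langle\Phi,\Phi\rangle'&=e^s,&\langle\Phi,\Psi\rangle'&=-2sde^{s-1},&\langle\Psi,\Psi\rangle'&=4s(s-1)(d^2+2)e^{s-2}.
\end{align*}
To check these, note that $\Psi$ has $s$ terms $a_{i\bar\imath}\Phi_{i\bar\imath}$ with coefficient $d$, and $2s(s-1)$ other terms with coefficient $1$. For $\langle\ ,\ \rangle$, each term pairs only with itself. For $\langle\ ,\ \rangle'$, a term of the first kind pairs with $\Phi$ and with the $s-1$ other terms of the first kind. A term $a_{ij}\Phi_{ij}$ of the second kind pairs only with $a_{\bar\imath\bar\jmath}\Phi_{\bar\imath\bar\jmath}$.

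When $2g+n=12$, we have $G=10\Phi+\Psi$. Table \ref{values} evaluates \eqref{master} at $W=F=n\Phi+\Psi$. Its last column has no zero entry, which proves Proposition \ref{base} for $2\leq g\leq5$.

\begin{table}[h]
\begin{tabular}{c||c|c|c|c||c}
$(g,n)$&$c_h$&$\langle G,F\rangle$&$12\varepsilon\langle\Phi,F\rangle$&$\langle G-12\Phi,F\rangle'$&$I^{-1}\int D\alpha$\\
\hline
$(2,8)$&$1$&$1920$&$1536$&$0$&$-384$\\
$(3,6)$&$10$&$-5760$&$0$&$-384$&$-1920$\\
$(4,4)$&$21$&$2352$&$0$&$-16$&$-2016$\\
$(5,2)$&$20$&$-288$&$0$&$24$&$-768$
\end{tabular}
\medskip
\caption{The value of the detector when $2g+n=12$ and $n>0$.}\label{values}
\end{table}

\subsection{Genus 6 and genus at least 8}
Let $n=0$ and $g\geq3$. Then $\alpha$ restricts to $\Tor^*\Delta_g$, and $G=2h$. Since $\lambda_h^2=0$ on $\Mb_{h,2}$, Proposition \ref{numbers} gives $\int D\lambda_h=2hI$. By \eqref{master},
\begin{equation}\label{unpointed}
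\frac1{2hI}\int D\alpha=(-1)^h-c_g-\Big(1-\frac6h\Big)c_h.
\end{equation}
For $g=6$, the right side is $-1-\frac{2730}{691}+\frac{11}5\neq0$. For $g\geq8$, we use $c_7=1$ and
\[
0<c_k=\frac{(2\pi)^{2k}}{24\,(2k-1)!\,\zeta(2k)}<\frac15\qquad(k\geq8).
\]
The last two terms of \eqref{unpointed} then have total absolute value less than $1$, so the right side is again nonzero. This proves Theorem \ref{delta}, and Proposition \ref{base} in these genera.

\subsection{Genus 7}
Here \eqref{unpointed} vanishes, and we attach an elliptic tail as in \cite{CLS}. Let $\beta=\Tor^*\Delta_6$. Let $\pi:\M_{6,1}^{\ct}\to\M_6^{\ct}$ be the forgetful map and $\varphi:\M_{6,1}^{\ct}\times\M_{1,1}\to\M_7^{\ct}$ the gluing map. The class $\gamma=\varphi_*(\pi^*\beta\otimes1)$ is tautological. Moreover $\lambda_7\overline\gamma=0$, since $\lambda_7$ pulls back to $\lambda_6\otimes\lambda_1$ on $\Mb_{6,1}\times\Mb_{1,1}$.

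Fix an elliptic curve $E$. The pullback of $\gamma$ to $\M_{6,1}^{\ct}\times\{E\}$ is $-\psi_1\pi^*\beta$, plus a contribution from curves with a second elliptic tail. In that contribution, $\beta$ is evaluated on a family of genus $6$ curves having $E$ as a tail. It vanishes there: by Lemma \ref{excess}, the restriction of $\Delta_6$ to $\A_1\times\A_5$ is a multiple of $\ell$, which is zero on $\A_1$. Since $\pi_*(\psi_1\pi^*\beta)=10\beta\neq0$ in cohomology, $\gamma$ is invisible. This completes the proofs of Proposition \ref{base} and Theorem \ref{main}.\qed

\begin{rem}
The formulas admit an independent check. They give $\int D\alpha=0$ for each of the ten pairs with $g\geq2$, $n$ even, and $2g+n<12$, and also for $(7,0)$. They must do so, because the rings in the first ten cases are Gorenstein \cite{CLS}, and $\Tor^*\Delta_7=0$ \cite{COP}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BFIM} Y. Bae, J. Feusi, A. Iribar L\'opez, and S. Molcho, \emph{Weight decomposition for toroidal abelian fibrations}, arXiv:2608.14337.

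\bibitem{BHPSS} Y. Bae, D. Holmes, R. Pandharipande, J. Schmitt, and R. Schwarz, \emph{Pixton's formula and Abel--Jacobi theory on the Picard stack}, Acta Math. \textbf{230} (2023).

\bibitem{ten} S. Canning, L. Drakengren, J. Feusi, D. Holmes, A. Iribar L\'opez, D. Nesterov, D. Oprea, R. Pandharipande, J. Schmitt, and Z. Sun, \emph{Torelli loci, product cycles, and the homomorphism conjecture for $\A_g$}, arXiv:2601.04353.

\bibitem{CKPPPS} S. Canning, B. Kong, R. Pandharipande, D. Petersen, A. Pixton, and J. Schmitt, \emph{A new tautological relation on $\Mb_{2,14}$ in cohomology}, arXiv:2611.17536.

\bibitem{CLS} S. Canning, H. Larson, and J. Schmitt, \emph{The Gorenstein property and Pixton's conjecture for compact type moduli}, arXiv:2607.02249.

\bibitem{CMOP} S. Canning, S. Molcho, D. Oprea, and R. Pandharipande, \emph{Tautological projection for cycles on the moduli space of abelian varieties}, Algebr. Geom. \textbf{12} (2025), 736--768.

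\bibitem{COP} S. Canning, D. Oprea, and R. Pandharipande, \emph{Tautological and non-tautological cycles on the moduli space of abelian varieties}, arXiv:2408.08718.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{DM} C. Deninger and J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422} (1991), 201--219.

\bibitem{EvdG} T. Ekedahl and G. van der Geer, \emph{Cycles representing the top Chern class of the Hodge bundle on the moduli space of abelian varieties}, Duke Math. J. \textbf{129} (2005), 187--199.

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem{GP} E. Getzler and R. Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B \textbf{530} (1998), 701--714.

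\bibitem{GZ} S. Grushevsky and D. Zakharov, \emph{The zero section of the universal semiabelian variety and the double ramification cycle}, Duke Math. J. \textbf{163} (2014), 953--982.

\bibitem{Hain} R. Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of moduli, Vol. I, International Press, 2013, 527--578.

\bibitem{Iribar} A. Iribar L\'opez, \emph{Noether--Lefschetz cycles on the moduli space of abelian varieties}, preprint, 2024.

\bibitem{Keel} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem{LX} K. Liu and H. Xu, \emph{A proof of the Faber intersection number conjecture}, J. Differential Geom. \textbf{83} (2009), 313--335.

\bibitem{Mumford} D. Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. \textbf{997}, Springer, 1983, 348--375.

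\bibitem{Petersen} D. Petersen, \emph{Tautological rings of spaces of pointed genus two curves of compact type}, Compos. Math. \textbf{152} (2016), 1398--1420.

\bibitem{Pixton} A. Pixton, \emph{The tautological ring of $\M_{25}$ is not Gorenstein}, arXiv:2609.15949.

\bibitem{Tavakol} M. Tavakol, \emph{The tautological ring of $M_{1,n}^{ct}$}, Ann. Inst. Fourier \textbf{61} (2011), 2751--2779.

\end{thebibliography}
\end{document}
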